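\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Exact scaling laws for the Lyapunov exponent and its fluctuations in type-III intermittent chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical behaviour of the Lyapunov exponent $\lambda$ is obtained rigorously for the maps with nonlinearity $z\geq2$ and reinjection parameter $m\geq1$ that Cosenza, Alvarez-Llamoza and Ponce studied numerically. It is proved that $\lambda\sim A\epsilon^{\beta}$, with $\beta=1-1/[m(z-1)]$ and a formula for $A$, except at $(z,m)=(2,1)$, where the law is logarithmic. The power law is then extended to two explicit scaling laws, whose form depends only on $\beta$. The generalised Lyapunov exponents obey an equation of state given by a ratio of Gamma functions, along every approach to the critical point. The exponent measured over $N$ iterates is distributed as the local time of a radial Ornstein-Uhlenbeck process, however $\epsilon\to0$ and $N\to\infty$. This law joins the Mittag-Leffler statistics of the critical map to the Gaussian statistics of the chaotic phase.
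\end{abstract}

\maketitle

\section*{1. Introduction}

Many nonlinear systems become chaotic through intermittency. The motion spends long laminar phases near a regular orbit, and these phases are separated by short bursts. Pomeau and Manneville \cite{Pomeau} distinguished three types, according to whether the Floquet multipliers of the orbit reach the unit circle at $+1$, as a complex pair, or at $-1$. The last case, type III, has been observed in lasers \cite{Tang}, electronic circuits \cite{Ono,Kim,Cavalcante} and biological tissue \cite{Griffith}.

The transition is usually described by two power laws in the distance $\epsilon$ from the bifurcation: $\langle l\rangle\propto\epsilon^{-\nu}$ for the mean laminar length, and $\lambda\propto\epsilon^{\beta}$ for the Lyapunov exponent. The first has been studied by replacing the laminar map with a differential equation and prescribing a reinjection density \cite{Kodama,Kawabe,Kim,delRio}. For a nonlinearity $x^z$ and a density proportional to $x^{1/m-1}$, that approximation gives $\nu=1-1/[m(z-1)]$. For the second, Pomeau and Manneville predicted $\beta=1/2$. Umeno and Okubo \cite{Umeno,Okubo} proved this value for families whose invariant density is known in closed form. On the other hand, Cosenza, Alvarez-Llamoza and Ponce \cite{Cosenza} found numerically that $\beta$ varies with $z$ and $m$ over the interval $(0,1)$. They gave no formula for it.

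The fluctuations of the Lyapunov exponent are well understood at $\epsilon=0$. There the finite-time exponents follow a Mittag-Leffler law \cite{Gaspard,Aaronson,Pires}, and the pressure function has a singularity whose form is known precisely \cite{Prellberg,Bruin,Arima}. Away from that point, crossovers in the finite-time distribution have been seen numerically \cite{Prasad}. A two-parameter free energy has also been found for the related Farey spin chain \cite{Bandtlow}. To our knowledge, the scaling functions that connect $\epsilon=0$ with $\epsilon>0$ in type-III intermittency have not been determined.

In this paper we determine them for the whole family of Ref.~\cite{Cosenza}, with no assumption on the reinjection density or on the independence of laminar phases. We first prove the power law for $\lambda$ and find its amplitude (Theorem~\ref{t1}). Its exponent is the value that the approximate theory gives for $\nu$. Our main results are the equation of state for the generalised Lyapunov exponents (Theorem~\ref{t2}) and the distribution of the finite-time exponent (Theorem~\ref{t3}). Both hold throughout the critical region, and neither contains a free constant once $\lambda$ is known.

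\section*{2. Scaling Behaviour of the Lyapunov Exponent}

We study the map of the unit interval \cite{Kawabe,Cosenza}
\begin{equation}\label{map}
x_{n+1}=f(x_n)=\begin{cases} g(x_n)=(1+\epsilon)x_n+x_n^z, & x_n\leq c,\\ (1-x_n)^m, & x_n>c,\end{cases}
\end{equation}
where $z\geq2$ and $m\geq1$ are real and $g(c)=1$. The map $x\mapsto-{\rm sgn}(x)f(|x|)$, whose multiplier at the origin is $-(1+\epsilon)$, has the same $|f'|$ along orbits, so the results apply to it too. We put
\begin{equation}
p=z-1,\qquad \alpha=\frac1{mp},\qquad \beta=1-\alpha,\qquad \gamma=p\epsilon ,
\end{equation}
and
\begin{equation}
X_N=\log|(f^N)'(x_0)|,\qquad \lambda_N=X_N/N,\qquad \lambda=\lim_{N\to\infty}\lambda_N .
\end{equation}
The symbols $\Prob$ and $\E$ refer to $x_0$ uniformly distributed on $(0,1)$, and $\sim$ means that the ratio tends to one. Constants $C$ may depend on $z$ and $m$, but not on $\epsilon$ unless this is indicated.

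Let $b=1-c$ and $I=(0,b)$, and use the coordinate $u=1-x\in I$ on the right branch. Put $y_j=g^j(u^m)$, and let $n$ be the first index with $y_n>c$. The return time, the return map and the stretching per return are
\begin{equation}
\tau(u)=n+1,\qquad F(u)=1-y_n,\qquad \Lambda(u)=\log|F'(u)| .
\end{equation}
The inverse branches of $F$ are $w_n(v)=[g^{-n}(1-v)]^{1/m}$, $n\geq1$. The intervals $J_n=w_n(I)$ are adjacent and accumulate at $0$. Those which meet $I$ lie inside it, except possibly the rightmost one. In general, therefore, $F$ is not a Markov map.

We shall see that $F$ has a unique invariant probability density $h_\epsilon$, also for $\epsilon=0$. Averages with respect to it are written $\langle\cdot\rangle$. Put $\chi=\chi_\epsilon=\langle\Lambda\rangle$ and $H=h_0(0^+)$. Both $\chi_0$ and $H$ are finite and positive.

\begin{theorem}\label{t1}
For all small $\epsilon>0$ the exponent $\lambda$ exists, is positive, and is the same for almost every $x_0$. If $(z,m)\neq(2,1)$, then as $\epsilon\to0$
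\begin{equation}\label{law}
\lambda\sim A\,\epsilon^{\beta},\qquad \beta=1-\frac1{m(z-1)},\qquad A=\frac{(z-1)\chi_0\sin\pi\beta}{\pi H}.
\end{equation}
If $(z,m)=(2,1)$, then $\lambda\sim\chi_0/[H\log(1/\epsilon)]$.
\end{theorem}

The proof needs estimates on the return map that are uniform in $\epsilon$. Define
\begin{equation}
\Theta(y)=\gamma^{-1}\log(1+\epsilon y^{-p}),\qquad \tau_*(u)=\Theta(u^m)=\gamma^{-1}\log(1+\epsilon u^{-1/\alpha}),
\end{equation}
with $\Theta(y)=y^{-p}/p$ when $\epsilon=0$.

\begin{lemma}\label{l1}
There are $\epsilon_0>0$ and $\rho<1$ such that for $0\leq\epsilon\leq\epsilon_0$:

(a) $|F'(u)|\geq\max\{2/\rho,\,1/(2u)\}$ and $\Lambda(u)\leq C\log(1/u)$;

(b) $|w_n''|\leq C|w_n'|$ on $I$, for all $n$;

(c) $|\tau(u)-\tau_*(u)|\leq C\log(1/u)$.
\end{lemma}

\noindent{\it Proof.} (a) Each $g^j$ is convex and vanishes at $0$, so $(g^j)'(y)\geq g^j(y)/y$. Also $yg'(y)=g(y)+py^z$. With $d=g^{-1}(c)$ this gives
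\[
|F'(u)|\geq mu^{m-1}g'(y_{n-1})\frac{y_{n-1}}{u^m}\geq\frac{c+pd^z}{u}\geq\frac{c+pd^z}{b}.
\]
Take $\epsilon=0$. Then $c>0.618$ and $d>0.43$ for all $z\geq2$. On $2\leq z\leq3$ the log-concave function $(z-1)0.43^z$ exceeds $0.159$, so the last ratio exceeds $0.777/0.382>2$. For $z\geq3$ we have $c>0.68$, and the ratio again exceeds $2$. These strict inequalities persist for small $\epsilon$.

The function $V(y)=g(y)-y$ is convex, so $V(g(y))\geq V(y)g'(y)$. Therefore
\begin{equation}\label{der}
1\leq(g^j)'(y)\leq V(g^j(y))/V(y)\leq Cy^{-z}\qquad\mbox{while } g^j(y)\leq1 ,
\end{equation}
which gives the upper bound on $\Lambda$.

(b) Let $\xi_j=g^{-j}(\xi)$ with $c\leq\xi\leq1$. Concavity of $g^{-j}$ gives
\[
0<\frac{d\xi_j}{d\xi}\leq\frac{\xi_j-\xi_{j+1}}{\xi_0-\xi_1}\leq C(\xi_j-\xi_{j+1}),\qquad 0<\frac{d\log\xi_j}{d\xi}\leq\frac1\xi .
\]
Since $g''\leq zp$ and $g'\geq1$ on $[0,1]$, a telescoping sum yields
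\begin{equation}\label{dist}
\Big|\frac{d}{d\xi}\log\frac{d\xi_n}{d\xi}\Big|=\sum_{j=1}^n\frac{g''(\xi_j)}{g'(\xi_j)}\frac{d\xi_j}{d\xi}\leq C .
\end{equation}
Now use $|w_n'|=m^{-1}\xi_n^{1/m-1}d\xi_n/d\xi$.

(c) We have $\Theta'=-1/V$, and $V(y)\leq V(g(y))\leq(g(y)/y)^zV(y)$. Integration from $y$ to $g(y)$ gives
\[
1\geq\Theta(y)-\Theta(g(y))\geq(y/g(y))^z\geq1-z\log(g(y)/y).
\]
Summing along the orbit of any $y\in(0,c)$, up to the first time $n$ at which it exceeds $c$, we obtain
\begin{equation}\label{time}
|n-\Theta(y)|\leq C+z\log(1/y).
\end{equation}
Take $y=u^m$. \eop

We also need to control the times between returns. By (a), $\log(1/u)\leq2\Lambda(u)$. Since $g'\geq1$, it follows that
\begin{equation}\label{mid}
-2m\Lambda(u)\leq\log|(f^j)'(1-u)|\leq\Lambda(u),\qquad0\leq j\leq\tau(u).
\end{equation}

The transfer operator of $F$ is $R\varphi=\sum_n|w_n'|\,\varphi\circ w_n$, where $\varphi$ is extended by zero outside $I$. We let it act on functions of bounded variation on $I$, taken right-continuous, with the norm $\|\varphi\|=\Var\varphi+\|\varphi\|_1$.

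\begin{lemma}\label{l2}
For $0\leq\epsilon\leq\epsilon_0$ there is an invariant density $h_\epsilon$, with $C^{-1}\leq h_\epsilon\leq C$, such that
\begin{equation}\label{gap}
\Big\|R^k\varphi-h_\epsilon\int_I\varphi\Big\|\leq C\rho_1^k\|\varphi\| ,
\end{equation}
where $\rho_1<1$ does not depend on $\epsilon$. As $\epsilon\to0$, $h_\epsilon\to h_0$ almost everywhere. Moreover,
\begin{equation}\label{corner}
h_\epsilon(v)\to H\qquad\mbox{when } v\to0\mbox{ and }\epsilon/v\to0 .
\end{equation}
\end{lemma}

\noindent{\it Proof.} We follow Lasota and Yorke \cite{Lasota}. The extension of $\varphi$ by zero adds one jump, at $b$, of size at most $\Var\varphi+\|\varphi\|_1/b$. By Lemma~\ref{l1}(a,b),
\[
\Var R\varphi\leq\tfrac{\rho}{2}\big(\Var\varphi+|\varphi(b^-)|\big)+C\|\varphi\|_1\leq\rho\Var\varphi+C\|\varphi\|_1 .
\]
Hence $\Var R^k\varphi\leq\rho^k\Var\varphi+D\|\varphi\|_1$ for a constant $D\geq1$.

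Let $\varphi$ be a probability density with $\Var\varphi\leq8D$. Divide $I$ into $\lceil16D\rceil$ equal parts, of length $\delta$. On one of them $\varphi\geq1/2$.

Suppose, more generally, that a nonnegative function $\varphi$ is at least $\eta$ on an interval $U$ with $|U|\geq\delta$. The right end of $U$ lies in a branch $J_n$ with $n\leq C$. If $U\supset J_{n+1}$, then $R\varphi\geq\eta/C$ on all of $I$. Otherwise at least half of $U$ lies in $J_n$ or in $J_{n+1}$, and $R\varphi\geq\eta/C$ on an interval of length at least $|U|/\rho$. The second alternative can occur only a bounded number of times in succession, and $R1\geq1/C$. So there are $k_1$ and $\delta_1>0$, independent of $\epsilon$, such that $\rho^{k_1}\leq1/4$ and $R^{k_1}\varphi\geq\delta_1/b$ for every density with $\Var\varphi\leq8D$.

As in Ref.~\cite{Hairer}, introduce a weighted norm, $\|\varphi\|_*=\|\varphi\|_1+(\delta_1/2D)\Var\varphi$. Let $\varphi$ be real with zero integral. If $\Var\varphi\leq4D\|\varphi\|_1$, the lower bound applies to the normalised positive and negative parts of $\varphi$, and gives $\|R^{k_1}\varphi\|_1\leq(1-\delta_1)\|\varphi\|_1$. If $\Var\varphi>4D\|\varphi\|_1$, then $\Var R^{k_1}\varphi\leq\frac12\Var\varphi$. In both cases $R^{k_1}$ contracts $\|\varphi\|_*$ by a fixed factor. This proves Eq.~(\ref{gap}), with $h_\epsilon=\lim_k b^{-1}R^k1$. Since $\Var h_\epsilon\leq D$, the bounds on $h_\epsilon$ follow.

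By Eq.~(\ref{gap}), it suffices to prove the last two assertions for $R^k1$ with $k$ fixed. We have
\[
R^k1(v)=\sum_{n_1,\dots,n_k}|(w_{n_k}\circ\dots\circ w_{n_1})'(v)|\prod_{j=1}^k{\bf 1}\big[w_{n_j}\circ\dots\circ w_{n_1}(v)<b\big].
\]
The terms with some $n_j>M$ add up to at most $kC^k\sum_{n>M}|J_n|$. This tends to zero with $1/M$ uniformly in $\epsilon$, because $g^{-M}(1)$ decreases with $\epsilon$. Each of the finitely many other terms is a continuous function of $(v,\epsilon)$ times indicators of sets $\{\phi(v,\epsilon)<0\}$. Here $\phi$ is $C^1$ up to $v=\epsilon=0$, and $\partial_v\phi\neq0$. For fixed $v$ outside a countable set, $\phi(v,0)\neq0$, so the indicators are constant for small $\epsilon$. When $v\to0$ and $\epsilon/v\to0$,
\[
\phi(v,\epsilon)=\phi(0,0)+v\,\partial_v\phi(0,0)+o(v),
\]
so the indicators are again eventually constant, even if $\phi(0,0)=0$. Their values are those obtained for $\epsilon=0$ and $v\to0$. \eop

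\noindent{\it Proof of Theorem~\ref{t1}.} By Eq.~(\ref{gap}), $F$ is ergodic. For $\epsilon>0$ both $\tau$ and $\Lambda$ are integrable. Birkhoff's theorem and Eq.~(\ref{mid}) give, for almost every $x_0$,
\begin{equation}\label{ratio}
\lambda=\chi/\langle\tau\rangle .
\end{equation}
Dominated convergence gives $\chi\to\chi_0\geq\log2$, and Lemma~\ref{l1}(c) gives $\langle\tau\rangle=\langle\tau_*\rangle+O(1)$.

Let $\alpha<1$ and substitute $u=\epsilon^\alpha y$. For fixed $y$ we have $\epsilon/u\to0$, so Eq.~(\ref{corner}) applies. By dominated convergence,
\begin{equation}\label{tau}
\gamma\langle\tau\rangle\sim H\epsilon^\alpha\int_0^\infty\log(1+y^{-1/\alpha})\,dy=\frac{\pi H\epsilon^\alpha}{\sin\pi\alpha}.
\end{equation}
This proves Eq.~(\ref{law}).

Let $\alpha=1$ and fix a large $M$. The regions $u<M\epsilon$ and $u>1/M$ contribute to $\langle\tau_*\rangle$ an amount that stays bounded as $\epsilon\to0$. Between them $u\tau_*(u)h_\epsilon(u)$ is uniformly close to $H$, with an error that vanishes as $M\to\infty$. Hence $\langle\tau\rangle\sim H\log(1/\epsilon)$. \eop

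For $(z,m)=(3,1)$, Eq.~(\ref{law}) gives $\beta=1/2$, in agreement with the value $0.495\pm0.005$ of Ref.~\cite{Cosenza}. The level curves of the surface $\beta(z,m)$ computed there are the hyperbolas $m(z-1)={\rm const}$. Every value in $(0,1)$ occurs, and at the corner $(2,1)$ no positive power describes $\lambda$. Equation~(\ref{ratio}) also shows that $\nu=\beta$, with $\langle l\rangle=\langle\tau\rangle-1$.

\section*{3. Scaling Behaviour of the Generalised Exponents}

From now on $(z,m)\neq(2,1)$, so that $0<\alpha<1$, and $\epsilon>0$. Large fluctuations of $\lambda_N$ are described by the generalised Lyapunov exponents. Let $L^+(q)$ and $L^-(q)$ be the upper and lower limits, as $N\to\infty$, of
\begin{equation}
\frac1N\log\int_0^1|(f^N)'(x)|^q\,dx .
\end{equation}
We write $L(q)$ when they agree. Their scaling is governed by the function
\begin{equation}\label{Psi}
\Psi(\sigma)=\frac{\Gamma(\sigma+\alpha)}{\Gamma(\alpha)\Gamma(\sigma)}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\big[1-(1+y^{-1/\alpha})^{-\sigma}\big]dy,\qquad{\rm Re}\,\sigma>-\alpha .
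\end{equation}
To verify the equality, put $y=(e^t-1)^{-\alpha}$ and integrate by parts. The integral becomes $\sigma\int_0^\infty e^{-\sigma t}(e^t-1)^{-\alpha}dt$, which is $\sigma$ times the Beta function at $(\sigma+\alpha,1-\alpha)$.

On the real axis $\Psi'>0$, and $\Psi$ maps $(-\alpha,\infty)$ onto $\mathbb R$. Call its inverse $G$. We have $\Psi(\sigma)\sim\sigma^\alpha/\Gamma(\alpha)$ as $\sigma\to+\infty$, and
\begin{equation}\label{omega}
\Psi(\sigma)=\sigma-\tfrac12\omega\sigma^2+O(\sigma^3),\qquad\omega=2[\psi(1)-\psi(\alpha)]>0,
\end{equation}
where $\psi$ is the digamma function.

\begin{theorem}\label{t2}
Let $\epsilon\to0$ and $q\to0$, with $q\neq0$ and no relation imposed between them. Then
\begin{equation}\label{eos}
L^\pm(q)\sim\gamma\,G(q\lambda/\gamma).
\end{equation}
On any bounded interval of $\theta$, and for small $\epsilon$, the limit $L(\theta\gamma/\lambda)$ exists and is analytic in $\theta$. The function $\gamma^{-1}L(\theta\gamma/\lambda)$ converges there uniformly to $G(\theta)$, together with all its derivatives.
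\end{theorem}

We use the spectral method for sums over returns \cite{Denker,Hennion}, uniformly in $\epsilon$. Let $0\leq T_0<T_1<\dots$ be the times at which $x_n>c$, and put $u_k=1-x_{T_k}$ and $Y_k=X_{T_k}$. Then $T_{k+1}-T_k=\tau(u_k)$ and $Y_{k+1}-Y_k=\Lambda(u_k)$. Define
\begin{equation}
R_{s,q}\varphi=R(e^{-s\tau+q\Lambda}\varphi),\qquad K=\frac1{\gamma\langle\tau\rangle},\qquad\sigma=\frac s\gamma,\qquad\theta=\frac{q\lambda}{\gamma}=qK\chi .
\end{equation}
By Eq.~(\ref{tau}), $K$ is of order $\epsilon^{-\alpha}$. It is the mean number of bursts in a time $1/\gamma$.

\begin{lemma}\label{l3}
Fix $0<a<\alpha$, on which the constants may now depend. Let $\epsilon$, $|s|$ and $|q|$ be small, with $s,q$ complex and ${\rm Re}\,s\geq-a\gamma$. Then $R_{s,q}$ has a leading eigenvalue $\kappa(s,q)$, analytic in $(s,q)$ and real for real arguments, and $\|R_{s,q}^k\|\leq C|\kappa|^k$. There are functions $\varphi_{s,q}$, with $\|\varphi_{s,q}\|\leq C$, such that
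\begin{equation}\label{gen}
\E\,e^{-sT_k+qY_k}=\int_IR_{s,q}^k\varphi_{s,q}=\kappa(s,q)^k\,[1+o(1)]
\end{equation}
as $\epsilon,s,q\to0$ and $k\to\infty$. If $\sigma$ stays bounded, or tends to $+\infty$ along the real axis, then
\begin{equation}\label{master}
K\log\kappa(s,q)=\theta\,[1+o(1)]-\Psi(\sigma)+o(1+|\Psi(\sigma)|).
\end{equation}
Finally, $\kappa(0,0)=1$, $\partial_s\kappa(0,0)=-\langle\tau\rangle$ and $\log\kappa(0,q)=q\chi+O(q^2)$.
\end{lemma}

\noindent{\it Proof.} Choose $a'$ with $a/\alpha<a'<1$. Lemma~\ref{l1} and Eqs.~(\ref{der}) and (\ref{time}) give, for small $\epsilon$ and $q$,
\begin{equation}\label{dom}
e^{a\gamma\max(\tau,\tau_*)+2m|q|\Lambda}\leq Cu^{-a'},\qquad e^{a\gamma T_0+|q|Y_0}\leq Cx_0^{-a'} .
\end{equation}
Put $\Delta=|s|+\int_I|1-e^{-s\tau}|\,du$. For fixed $u$, $\tau(u)$ is bounded uniformly in $\epsilon$. By Eq.~(\ref{dom}) and dominated convergence, $\Delta$ and $\langle\Lambda|1-e^{-s\tau}|\rangle$ tend to zero with $s$, uniformly in $\epsilon$.

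By Lemma~\ref{l1}(b), the $n$th branch contributes to $\|R(W\varphi)\|$ at most $C|J_n|(\sup|W|+\Var W)\|\varphi\|$, where the supremum and the variation are taken on $J_n\cap I$. Take $W=e^{-s\tau+q\Lambda}-1$. On each branch $\tau$ is constant and $\Var\Lambda\leq C$, so at every point of the branch
\[
\sup|W|+\Var W\leq|1-e^{-s\tau}|+C|q|\Lambda\,e^{a\gamma\tau+|q|\Lambda}.
\]
On the incomplete branch $\tau$ and $\Lambda$ are bounded, and it contributes $O(|s|+|q|)$. Summing over the branches, we find
\[
\|B\|\leq C(\Delta+|q|),\qquad B=R_{s,q}-R .
\]
The sum converges uniformly, so $B$ is analytic in $(s,q)$.

We apply the perturbation theory of a simple isolated eigenvalue \cite{Kato}. If $R$ satisfies Eq.~(\ref{gap}) and $\|B\|$ is small, then $(R+B)^k=\kappa^k\Pi+O(\rho_2^k)$ with $\rho_2<1$. Here $\Pi$ is the rank-one spectral projection, $\Pi\varphi=h_\epsilon\int\varphi+O(\|B\|\|\varphi\|)$, and $\kappa$ is analytic in $B$. The constants depend only on those in Eq.~(\ref{gap}). Integrating $(R+B)\Pi h_\epsilon=\kappa\Pi h_\epsilon$ gives
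\begin{equation}\label{kap}
\kappa=1+\langle e^{-s\tau+q\Lambda}-1\rangle+O\big((\Delta+|q|)^2\big).
\end{equation}
The last sentence of the lemma follows from this, since $\Delta\leq C_\epsilon|s|$.

The first equality in Eq.~(\ref{gen}) is a change of variables, with
\[
\varphi_{s,q}(v)=\sum_{n\geq0}e^{-sn}\,[(g^{-n})'(1-v)]^{1-q}.
\]
Equations (\ref{dist}) and (\ref{dom}) give $\|\varphi_{s,q}\|\leq C\,\E|e^{-sT_0+qY_0}|\leq C$. They also give $\int\varphi_{s,q}=\E e^{-sT_0+qY_0}\to1$. This proves the second equality.

It remains to evaluate Eq.~(\ref{kap}), which yields
\[
\log\kappa=q[\chi+o(1)]-\langle1-e^{-s\tau}\rangle+O(\Delta^2).
\]
By Lemma~\ref{l1}(c) and Eq.~(\ref{dom}), replacing $\tau$ by $\tau_*$ in the average or in $\Delta$ costs $O(|s|)$. Note that $e^{-s\tau_*}=(1+\epsilon u^{-1/\alpha})^{-\sigma}$.

If $\sigma$ is bounded, substitute $u=\epsilon^\alpha y$. The integrand is dominated by $C\min(y^{-a/\alpha},y^{-1/\alpha})$. Equations (\ref{corner}), (\ref{tau}) and (\ref{Psi}) give $\Delta=O(\epsilon^\alpha)$ and $K\langle1-e^{-s\tau}\rangle=\Psi(\sigma)+o(1)$.

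If $\sigma\to+\infty$, substitute $u=(\epsilon\sigma)^\alpha y$. Then $1-e^{-s\tau_*}$ tends to $1-\exp(-y^{-1/\alpha})$ and is dominated by $\min(1,y^{-1/\alpha})$. Hence $\Delta=O(s^\alpha)$ and
\[
\langle1-e^{-s\tau}\rangle\sim H\,\Gamma(1-\alpha)(\epsilon\sigma)^\alpha\sim\Psi(\sigma)/K .
\]
In both cases the errors $O(|s|)$ and $O(\Delta^2)$ are negligible. \eop

The next lemma passes from the number of returns to the number of iterates.

\begin{lemma}\label{l4}
Let $s>-a\gamma$ and $q$ be real, and let $\epsilon,s,q$ be small. If $\kappa(s,q)<1$, then $L^+(q)\leq s$. If $\kappa(s,q)=1$, then $L^+(q)=L^-(q)=s$.
\end{lemma}

\noindent{\it Proof.} On the event $T_k\leq N<T_{k+1}$, Eqs.~(\ref{mid}) and (\ref{dom}) give
\[
e^{-sN+qX_N}\leq Ce^{-sT_k+qY_k}u_k^{-a'} .
\]
The expectation of the right side is at most $C\|R^k_{s,q}\varphi_{s,q}\|_\infty\leq C\kappa^k$. The event $N<T_0$ contributes at most $C$. If $\kappa<1$, summing over $k$ shows that $e^{-sN}\E e^{qX_N}$ is bounded. This is the first claim.

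Let $\kappa(s,q)=1$. Since $T_k\geq k$, Eq.~(\ref{gen}) gives $\kappa(s+\delta,q)\leq e^{-\delta}$ for small $\delta>0$. Thus $L^+\leq s$, and $\bar\tau=-\partial_s\log\kappa(s,q)\geq1$.

Let $\Prob_k$ be the probability with density proportional to $e^{-sT_k+qY_k}$. Its normalising constant is at least $1/2$ for large $k$. For $j\leq k$ and small real $s',q'$,
\[
\E_k\,e^{-s'T_j+q'Y_j}\leq2\int_IR_{s,q}^{k-j}R_{s+s',q+q'}^j\varphi_{s+s',q+q'}\leq C\kappa(s+s',q+q')^j .
\]
By Chernoff's inequality, $T_j/j\to\bar\tau$ and $Y_j/j\to\partial_q\log\kappa$ in $\Prob_k$-probability, uniformly in $k\geq j$.

Take $j=\lfloor(1-\delta)N/\bar\tau\rfloor$ and $k=\lfloor(1+\delta)N/\bar\tau\rfloor$. For large $N$, with $\Prob_k$-probability at least $1/2$,
\[
T_j\leq N<T_k\leq(1+2\delta)N,\qquad Y_k-Y_j\leq C_\epsilon\delta N .
\]
On this event Eq.~(\ref{mid}) gives $|X_N-Y_k|\leq(2m+1)(Y_k-Y_j)$. Therefore $\E e^{qX_N}\geq\frac14e^{(s-C_\epsilon\delta)N}$. Letting $\delta\to0$ gives $L^-\geq s$. \eop

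\noindent{\it Proof of Theorem~\ref{t2}.} By passing to subsequences, it is enough to treat three cases.

Suppose that $\theta$ stays bounded. By Eq.~(\ref{master}), the analytic functions $K\log\kappa(\gamma\sigma,\theta\gamma/\lambda)$ converge to $\theta-\Psi(\sigma)$, locally uniformly for ${\rm Re}\,\sigma>-\alpha$ and complex $\theta$. Since $\Psi'>0$ on the real axis, Rouch\'e's theorem gives a unique zero $\sigma=G_\epsilon(\theta)$ near $G(\theta)$, for $\theta$ in a complex neighbourhood of any bounded real interval. This zero is analytic in $\theta$, is real for real $\theta$, and converges uniformly to $G$. Its derivatives therefore converge too. By Lemma~\ref{l4}, $L=\gamma G_\epsilon(\theta)$. Since $G_\epsilon(0)=G(0)=0$ and $G'(0)=1$, the ratio $G_\epsilon/G$ tends uniformly to one.

Suppose that $\theta\to+\infty$. Put $s_\pm=(1\pm\delta)\gamma G(\theta)$. These numbers are of order $q^{1/\alpha}$, so they tend to zero. Equation~(\ref{master}) gives $K\log\kappa(s_\pm,q)\sim\theta[1-(1\pm\delta)^\alpha]$. Hence $\kappa=1$ at a point between $s_-$ and $s_+$, and Lemma~\ref{l4} applies.

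Suppose that $\theta\to-\infty$, so that $G(\theta)\to-\alpha$. For each $0<a_1<\alpha$, Eq.~(\ref{master}) gives $\kappa(-a_1\gamma,q)<1$ eventually, and so $L^+\leq-a_1\gamma$. For the lower bound, fix $\epsilon$. The sequence $g^{-j}(c)$ decays geometrically. It follows that $g^{-N}(c)\geq(1+\epsilon)^{-N}/C_\epsilon$, and that $|(f^N)'(1-u)|\leq C_\epsilon(1+\epsilon)^N$ for $u^m<g^{-N}(c)$. Integrating over these $u$ gives
\[
L^-\geq-(1/m+|q|)\epsilon=-\alpha\gamma(1+m|q|).
\]
Thus $L^\pm\sim-\alpha\gamma$. \eop

For $\theta\to+\infty$, Eq.~(\ref{eos}) becomes $L\sim p\,[\chi_0q/(H\Gamma(\beta))]^{1/\alpha}$. This is the form of the singularity known at $\epsilon=0$ \cite{Prellberg,Bruin,Arima}. At $\theta=0$ the theorem gives the scaling of the cumulant rates of every order,
\begin{equation}\label{cum}
L^{(j)}(0)=[G^{(j)}(0)+o(1)]\,\lambda^j\gamma^{1-j},\qquad j\geq1 .
\end{equation}
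The critical exponent $\beta$ is thus the first member of the sequence $1-j\alpha$. The second cumulant rate satisfies $\gamma L''(0)/\lambda^2\to\omega$. As $\epsilon\to0$ it vanishes if $\beta>1/2$ and diverges if $\beta<1/2$. In the classical case $\beta=1/2$ it has a finite nonzero limit, and $\omega=4\log2$.

\section*{4. Scaling Behaviour at Finite Times}

A measurement gives $\lambda_N$ for a finite $N$, and the relevant scaled length of the record is $t=\gamma N$. By Eq.~(\ref{Psi}), $\Psi$ is the Laplace exponent of an increasing L\'evy process $S_v$:
\begin{equation}
\E\,e^{-\sigma S_v}=e^{-v\Psi(\sigma)} .
\end{equation}
Its jumps larger than $y$ occur at the rate $\pi^{-1}\sin(\pi\alpha)(e^y-1)^{-\alpha}$. Let $\ell_t=\inf\{v:S_v>t\}$. This process is known in probability theory. Up to normalisation, it is the local time at the origin of a radial Ornstein-Uhlenbeck process of dimension $2\beta$ \cite{Pitman,Hirsch}. The proof below does not use that identification.

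\begin{theorem}\label{t3}
Let $\epsilon\to0$ and $N\to\infty$, with no relation imposed between them, and put $t=(z-1)\epsilon N$. Then
\begin{equation}\label{distr}
\sup_{r\in\mathbb R}\Big|\Prob\Big(\frac{\lambda_N}{\lambda}\leq r\Big)-\Prob\Big(\frac{\ell_t}{t}\leq r\Big)\Big|\to0 ,
\end{equation}
and
\begin{equation}\label{mean}
\E\lambda_N\sim A\epsilon^\beta\,\frac1t\int_0^t\frac{dy}{(1-e^{-y})^{\beta}} .
\end{equation}
\end{theorem}

\noindent{\it Proof.} By passing to subsequences we may assume that $t\to t_0\in[0,\infty]$. Choose a centre $v_0$ and a width $W$ as follows: $(v_0,W)=(0,t^\alpha)$ if $t_0<\infty$, and $(v_0,W)=(t,\sqrt t)$ if $t_0=\infty$. Put
\[
v=v_0+rW,\qquad k=\lfloor Kv\rfloor ,
\]
with $r>0$ in the first case and $r$ real in the second. Since $Kt^\alpha$ is of order $N^\alpha$, we have $k\to\infty$. We first show that $\Prob(T_k\leq N)$ and $\Prob(S_v\leq t)$ have a common limit $Q(r)$, which decreases continuously from $1$ to $0$.

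Let $t_0<\infty$. Apply Eqs.~(\ref{gen}) and (\ref{master}) with $s=\zeta/N$, $\zeta>0$, and $q=0$. They show that $\E e^{-\zeta T_k/N}$ and $\E e^{-\zeta S_v/t}$ have the same limit. It is $\exp[-rt_0^\alpha\Psi(\zeta/t_0)]$ if $t_0>0$, and $\exp[-r\zeta^\alpha/\Gamma(\alpha)]$ if $t_0=0$. Either expression is the Laplace transform, at time $r$, of an increasing L\'evy process with infinite jump rate. Such a law has no atoms (Theorem 27.4 of Ref.~\cite{Sato}) and depends weakly continuously on $r$. The assertion follows.

Let $t_0=\infty$. The analytic functions $K\log\kappa(\gamma\sigma,0)$ converge to $-\Psi(\sigma)$ on a complex disc about $0$. By Lemma~\ref{l3}, their value and derivative at $0$ are exactly $0$ and $-1$. Therefore
\[
K\log\kappa(\gamma\sigma,0)=-\sigma+\tfrac12[\omega+o(1)]\sigma^2+O(\sigma^3).
\]
Take $\sigma=\zeta/\sqrt t$ with $\zeta$ real. Equation~(\ref{gen}) gives
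\[
\E\exp[-\zeta(\gamma T_k-t)/\sqrt t\,]\to\exp(-r\zeta+\omega\zeta^2/2).
\]
By Eq.~(\ref{omega}), the same holds with $S_v$ in place of $\gamma T_k$. The assertion follows, and $Q$ is the tail of a centred Gaussian law of variance $\omega$.

Since $\Prob(\ell_t\geq v)=\Prob(S_v\leq t)$, the variable $(\ell_t-v_0)/W$ converges to the law with tail $Q$. We now prove the same for $t\lambda_N/\lambda=X_N/(K\chi)$. Let $\Lambda^*=\max_{j\leq N}\Lambda(u_j)$. By Eq.~(\ref{mid}),
\[
T_k\leq N\ \Rightarrow\ X_N\geq Y_k-2m\Lambda^*,\qquad T_k>N\ \Rightarrow\ X_N\leq Y_k .
\]
The densities $R^j\varphi_{0,0}$ of the $u_j$ are uniformly bounded, and $\Lambda\leq C\log(1/u)$. Hence $\Lambda^*=O(\log N)$ in probability. Lemma~\ref{l3}, with $s=0$ and $q=\pm k^{-1/2}$, gives $Y_k-k\chi=O(\sqrt k)$ in probability.

Both errors are $o(KW)$. Indeed, if $t_0<\infty$, then $k$ and $KW$ are of order $N^\alpha$. If $t_0=\infty$, then $KW=K\sqrt t$, while $k\sim Kt$ and $\log N\leq\log t+C\log K$. Apply the two implications with $r\pm\delta$ in place of $r$, and let $\delta\to0$. This shows that $(t\lambda_N/\lambda-v_0)/W$ also converges to the law with tail $Q$. Because $Q$ is continuous, both convergences are uniform, and Eq.~(\ref{distr}) follows.

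For the mean, put $M=\max(t^\alpha,t)$, $s=\max(1/N,\gamma)$ and $k=\lceil rKM\rceil$. By Eq.~(\ref{master}), eventually $K\log\kappa(s,0)\leq-\frac12\Psi(s/\gamma)$. Also $M\Psi(s/\gamma)\geq sN/C$ and $sN\geq1$. So, for all $r$ above a fixed constant,
\[
\Prob(T_k\leq N)\leq Ce^{sN}\kappa(s,0)^k\leq Ce^{-r/C},
\]
and in the same way $\Prob(S_{rM}\leq t)\leq Ce^{-r/C}$. Lemma~\ref{l3} with a small fixed $q>0$ gives $\Prob(Y_k>Ck)\leq Ce^{-k}$. If $T_k>N$, then $|X_N|\leq2mY_k$.

Thus $X_N/(K\chi M)$ and $\ell_t/M$ have uniformly exponential tails. By the first part of the proof they converge in law to a common positive limit, which is the constant $1$ if $t_0=\infty$. Hence $t\,\E\lambda_N/\lambda\sim\E\ell_t$. Finally, $\E\ell_t=\int_0^\infty\Prob(S_v\leq t)\,dv$ has the Laplace-Stieltjes transform
\[
\frac1{\Psi(\sigma)}=\int_0^\infty e^{-\sigma y}(1-e^{-y})^{-\beta}dy .
\]
Together with Theorem~\ref{t1}, this proves Eq.~(\ref{mean}). \eop

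The two ends of Theorem~\ref{t3} are familiar laws. For $t\to0$, the variable $\lambda_N/\E\lambda_N$ has the Mittag-Leffler distribution of index $\alpha$, as it does at $\epsilon=0$ \cite{Gaspard,Aaronson,Pires}. The mean $\E\lambda_N\sim A\alpha^{-1}(pN)^{-\beta}$ then no longer depends on $\epsilon$. For $t\to\infty$, the variable $\sqrt t\,(\lambda_N/\lambda-1)$ is asymptotically Gaussian with variance $\omega$, in agreement with Eq.~(\ref{cum}).

The factor multiplying $A\epsilon^\beta$ in Eq.~(\ref{mean}) is larger than one, and tends to one only as $t\to\infty$. An ensemble of finite records therefore reproduces Eq.~(\ref{law}) if and only if $N\epsilon\to\infty$. For $N=10^6$, the length used in Ref.~\cite{Cosenza}, the crossover lies near $\epsilon=10^{-6}/(z-1)$. In the classical case $(z,m)=(3,1)$ the integral is elementary:
\begin{equation}
\E\lambda_N\sim A\sqrt\epsilon\;\frac{{\rm arcosh}(e^{\epsilon N})}{\epsilon N}.
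\end{equation}

\section*{5. Conclusions}

We have proved that the Lyapunov exponent of the map Eq.~(\ref{map}) vanishes with the critical exponent $\beta=1-1/[m(z-1)]$, and we have expressed its amplitude through two constants of the critical return map. At $(z,m)=(2,1)$ the power is replaced by a logarithm. At all other parameters the power law extends to two scaling laws, both generated by the function $\Gamma(\sigma+\alpha)/[\Gamma(\alpha)\Gamma(\sigma)]$. One gives the generalised exponents in a full neighbourhood of the critical point on the chaotic side. The other gives the distribution and the mean of the measured exponent for long records, whatever the value of $N\epsilon$. Maps with the same product $m(z-1)$ share these scaling functions.

The results are asymptotic, and we have not estimated the rates of convergence. They are proved for the family Eq.~(\ref{map}). We expect, but have not shown, that they hold for other systems with the same laminar and reinjection exponents. In such systems the ratio $\gamma L''(0)/\lambda^2$ and the crossover in Eq.~(\ref{mean}) would provide tests of type-III intermittency that go beyond the fitting of a slope.

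\end{document}
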